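\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Operators of uncountable Szlenk index]{An elementary proof of the
  Kania--Laustsen theorem on operators of uncountable Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B38; Secondary 46B26, 46E15, 47L20}

\begin{abstract}
  Let $L_0$ be the topological sum of the ordinal intervals
  $[0,\alpha]$, $\alpha<\omega_1$. Kania and Laustsen proved that, for
  operators whose domain and codomain are each $C_0[0,\omega_1)$ or
  $C_0(L_0)$, three properties coincide: fixing a copy of $C_0(L_0)$,
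  factoring the identity operator on $C_0(L_0)$, and having
  uncountable Szlenk index. Their proof rests on theorems of Bourgain,
  Pe\l{}czy\'{n}ski and Brooker and on the structure of the
  Loy--Willis ideal. We give a short proof which starts from the
  definition of the Szlenk index, uses none of these results, and
  treats the four cases together.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}
\noindent
The aim of this note is to prove from first principles a theorem of
Kania and Laustsen \cite[Theorem~1.1]{KL2} about (bounded, linear)
operators on two Banach spaces of continuous functions vanishing at
infinity. The first space is $C_0[0,\omega_1)$, where the countable
ordinals carry the order topology. The second is $C_0(L_0)$,
where~$L_0$ is the topological sum of the intervals $[0,\alpha]$ for
$\alpha<\omega_1$, so that
\begin{equation}\label{c0sum}
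  C_0(L_0) = \Bigl(\bigoplus_{\alpha<\omega_1}C[0,\alpha]\Bigr)_{c_0}.
\end{equation}
In~\cite{KL2} the theorem is used to identify the largest proper ideal
of operators on~$C_0(L_0)$ and the second-largest one
on~$C_0[0,\omega_1)$, and to show that~$C_0(L_0)$ is primary.

The statement involves three notions. Let $T\colon X\to Y$ be an
operator, and put $W_T = T^*[B_{Y^*}]$, where $B_{Y^*}$ is the closed
unit ball of~$Y^*$.
\begin{itemize}
\item $T$ \emph{fixes a copy} of a Banach space~$Z$ if $TJ$ is bounded
  below for some operator $J\colon Z\to X$.
\item The identity operator~$I_Z$ \emph{factors through}~$T$ if
  $I_Z=STR$ for some operators $R\colon Z\to X$ and $S\colon Y\to Z$.
\item For $W\subseteq X^*$ and $\delta>0$, let $s_\delta W$ be what
  remains of~$W$ after deleting all its relatively weak$^*$ open
  subsets of norm diameter at most~$\delta$. Define the
  iterates~$s_\delta^\beta W$ by recursion on~$\beta$, taking
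  intersections at limit ordinals. The \emph{Szlenk index} of~$T$ is
  $\sup_{\delta>0}\min\{\beta : s_\delta^\beta W_T=\emptyset\}$. It
  suffices to consider $\delta=1/n$ here, so the index is uncountable
  precisely when, for some $\delta>0$,
  \begin{equation}\label{uncountable}
    s_\delta^\beta W_T\ne\emptyset\qquad(\beta<\omega_1).
  \end{equation}
\end{itemize}

\begin{theorem}[Kania and Laustsen]\label{main}
  For $X,Y\in\{C_0[0,\omega_1),C_0(L_0)\}$, the following properties
  of an operator $T\colon X\to Y$ are equivalent:
  \begin{enumerate}
  \item[\upshape(a)] $T$ fixes a copy of~$C_0(L_0)$;
  \item[\upshape(b)] $I_{C_0(L_0)}$ factors through~$T$;
  \item[\upshape(c)] $T$ has uncountable Szlenk index.
  \end{enumerate}
\end{theorem}

The substance lies in (c)$\Rightarrow$(b). The proof in~\cite{KL2},
which is the only one known to us, has two stages. First, the identity
on each $C[0,\alpha]$ is factored through a tail of~$T$. This combines
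Bourgain's theorem on operators of large Szlenk index on
$C(K)$-spaces~\cite{bourgain}, which carries most of the difficulty,
with Pe\l{}czy\'{n}ski's complementation theorem~\cite{pelczynski} and
Brooker's theorem on the operator ideals defined by the Szlenk
index~\cite{brooker}. Second, these factorizations are glued together.
The gluing is done for one of the four pairs $(X,Y)$, with the help of
the decomposition method, and the passage to the other pairs relies on
the descriptions of the Loy--Willis ideal in~\cite{KL1,KKL}.

We keep the two stages, but need none of these results. The first
stage comes from one observation about measures
(Lemma~\ref{large}(i)): if an open set carries a large index, then it
has a finite subset all of whose neighbourhoods carry an almost
equally large index. We apply this repeatedly to a set of measures
whose mass is nearly minimal among those of large index. Minimality
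forces the resulting measures to be almost concentrated on the fibres
of a continuous map onto an ordinal interval, and the factorization
can then be written down. In the second stage, subtracting a constant
on each block makes the gluing work in all four cases.

Several ingredients have antecedents. The transfinite recursion in the
second stage is that of \cite[Lemma~3.1]{KL2}, and the subtraction of
constants is modelled on the projections associated with closed
unbounded sets in \cite[Lemma~1.1]{AB} and~\cite{KKL}. Nested families
of sets with attached measures go back to Bourgain~\cite{bourgain},
Alspach~\cite{alspach} and Wolfe~\cite{wolfe}. Our use of weak$^*$
lower semicontinuity follows H\'{a}jek and Lancien's computation of
the Szlenk index of $C[0,\alpha]$ in~\cite{HL}. The derivation defined
below is a relative of those given by measures of non-compactness
(see~\cite{LPR}), and the minimality argument is in the spirit of
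James's distortion theorem~\cite{james}.

\section{Preliminaries}
\noindent
Scalars may be real or complex. Subsets of dual spaces always carry
the weak$^*$ topology, and $e_t$ denotes evaluation at the point~$t$.

Throughout, $K$ is an open subset of~$[0,\omega_1)$. This covers both
our spaces, since $L_0$ is homeomorphic to a union of pairwise
disjoint clopen intervals $[\theta_\alpha+1,\theta_\alpha+1+\alpha]$,
$\alpha<\omega_1$. The compact open subsets of~$K$ are countable and
form a base for its topology. For such a set~$A$, extension by zero
gives isometric inclusions $C(A)\subseteq C_0(K)\subseteq
C_0[0,\omega_1)$. As compact subsets of~$K$ are countable, the Riesz
representation theorem identifies $C_0(K)^*$ with the
space~$\ell_1(K)$ of countably supported measures. For open
$V\subseteq K$, the function
\[ \mu\mapsto|\mu|(V)=\sup\{|\mu(f)| : f\in C_0(V),\ \|f\|\le1\} \]
is lower semicontinuous on $\ell_1(K)$.

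Given $W\subseteq\ell_1(K)$ and $U\subseteq K$, write
$\|W\|_U=\sup_{\mu\in W}|\mu|(U)$. We shall use a version of the
Szlenk derivation which sees only~$U$ and ignores finite sets: for
$\delta>0$, let
\[ d_{U,\delta}W = W\setminus\bigcup\bigl\{N : N\text{ is open in }W
   \text{ and }\|N\|_{U\setminus F}\le\delta
   \text{ for some finite set }F\bigr\}. \]
Its iterates $d_{U,\delta}^\beta W$ are defined like those
of~$s_\delta$.

\begin{lemma}\label{basic}
  Let $N\subseteq W\subseteq\ell_1(K)$, $U,V\subseteq K$ and
  $\delta,\eta>0$, and let $\beta$ be an ordinal.
  \begin{enumerate}
  \item[\upshape(i)] $d_{U,\delta}^\beta N\subseteq N\cap
    d_{U,\delta}^\beta W$, with equality if $N$ is open in~$W$.
  \item[\upshape(ii)] If $\|W\|_{U\setminus V}\le\eta$, then
    $d_{U,\delta+\eta}^\beta W\subseteq d_{V,\delta}^\beta W$.
  \item[\upshape(iii)] $s_{5\delta}^\beta W\subseteq
    d_{K,\delta}^\beta W$.
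  \end{enumerate}
\end{lemma}

\begin{proof}
  Each clause follows by induction from the case $\beta=1$, in which
  (i) and~(ii) are immediate from the definition. For~(iii), suppose
  that $\mu$ has an open neighbourhood~$N$ in~$W$ with
  $\|N\|_{K\setminus F}\le\delta$, where $F\subseteq K$ is finite.
  Take pairwise disjoint compact open neighbourhoods $C_x$ of the
  points $x\in F$. Then
  \[ \|\lambda\|\le\sum_{x\in F}|\lambda(C_x)|+2|\lambda|(K\setminus F)
     \qquad(\lambda\in\ell_1(K)). \]
  Hence the open neighbourhood $\{\nu\in N : \sum_{x\in
    F}|(\nu-\mu)(C_x)|<\delta/2\}$ of~$\mu$ has diameter at
  most~$5\delta$, and so $\mu\notin s_{5\delta}W$.
\end{proof}

Fix $\epsilon>0$; its value will be chosen in the next section. For a
bounded set $W\subseteq\ell_1(K)$ and an open set $U\subseteq K$, call
the pair $(W,U)$ \emph{$\alpha$-large} if
\[ d_{U,\delta}^{\,\omega^\alpha}W\ne\emptyset
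   \quad\text{for some }\delta>\epsilon. \]
This property persists when $\alpha$ is decreased, and when finitely
many points are removed from~$U$.

\begin{lemma}\label{large}
  \begin{enumerate}
  \item[\upshape(i)] If $(W,U)$ is $(\alpha+1)$-large, then there is a
    finite set $F\subseteq U$ such that $(W,V)$ is $\alpha$-large for
    every open~$V$ with $F\subseteq V\subseteq U$. In particular,
    $(W,A)$ is $\alpha$-large for some compact open $A\subseteq U$.
  \item[\upshape(ii)] If $(W,U)$ is $(\alpha+2)$-large, then $U$
    contains pairwise disjoint compact open sets $A_1,A_2,\ldots$ such
    that each $(W,A_n)$ is $\alpha$-large.
  \item[\upshape(iii)] If $(W,K)$ is $\alpha$-large for all
    $\alpha<\omega_1$, then so is $(W,K\setminus[0,\xi])$ for each
    $\xi<\omega_1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i). Choose $\eta>0$ such that the sets
  $W_k=d_{U,\epsilon+2\eta}^{\,\omega^\alpha\cdot k}W$, $k\in\N$, are
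  all non-empty. The numbers $r_k=\|W_k\|_U$ are non-negative, so
  $r_{k+1}>r_k-\eta$ for some~$k$. Take $\mu\in W_{k+1}$ and a finite
  set $F\subseteq U$ with $|\mu|(F)>r_k-\eta$. If $V$ is open and
  $F\subseteq V\subseteq U$, then
  \[ N=\{\nu\in W_k : |\nu|(V)>r_k-\eta\} \]
  is open in~$W_k$, contains~$\mu$, and satisfies $\|N\|_{U\setminus
    V}\le\eta$. By Lemma~\ref{basic}(i)--(ii),
  \[ \mu\in N\cap W_{k+1}=d_{U,\epsilon+2\eta}^{\,\omega^\alpha}N
     \subseteq d_{V,\epsilon+\eta}^{\,\omega^\alpha}N
     \subseteq d_{V,\epsilon+\eta}^{\,\omega^\alpha}W. \]

  (ii). Let $F$ be given by~(i), applied with $\alpha+1$ in place
  of~$\alpha$. Suppose that $A_j\subseteq U\setminus F$ has been
  chosen for each $j<n$, and put $V=U\setminus\bigcup_{j<n}A_j$. Then
  $(W,V)$ is $(\alpha+1)$-large, hence so is $(W,V\setminus F)$,
  and~(i) provides $A_n\subseteq V\setminus F$.

  (iii). For $\zeta\le\xi+1$, put $U_\zeta=K\setminus[\zeta,\xi]$, so
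  that $U_{\xi+1}=K$. Let $\zeta$ be least such that $(W,U_\zeta)$ is
  $\alpha$-large for all $\alpha<\omega_1$; we must show that
  $\zeta=0$. It is not a successor, because
  $U_\theta=U_{\theta+1}\setminus\{\theta\}$. Suppose that it is a
  non-zero limit ordinal. As $\zeta$ is countable, there is a single
  $\alpha<\omega_1$ such that no $(W,U_\theta)$ with $\theta<\zeta$ is
  $\alpha$-large. This contradicts~(i), since each finite subset
  of~$U_\zeta$ lies in some such~$U_\theta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\noindent
In the next two lemmas, $Y=C_0[0,\omega_1)$ and $T\colon C_0(K)\to Y$
is an operator of uncountable Szlenk index. Choose $\epsilon>0$ such
that~\eqref{uncountable} holds for $\delta=6\epsilon$. By
Lemma~\ref{basic}(iii), the pair $(W_T,K)$ is then $\alpha$-large for
all $\alpha<\omega_1$.

Let $\xi<\omega_1$ be given. Call a pair $(W,A)$ \emph{admissible} if
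$W\subseteq W_T$ and $A$ is a compact open subset of
$K\setminus[0,\xi]$. By Lemma~\ref{large}(iii) and~(i), there are
$\beta$-large admissible pairs for every $\beta<\omega_1$, so we may
define
\[ m_\beta=\inf\{\|W\|_A : (W,A)\text{ is admissible and $\beta$-large}\},
   \qquad m=\sup_{\beta<\omega_1}m_\beta\le\|T\|. \]

\begin{lemma}\label{tree}
  Let $c<m$. For each $\alpha<\omega_1$ there is $\beta<\omega_1$ with
  the following property. Whenever $(W,A)$ is admissible and
  $\beta$-large, there are continuous maps $\phi\colon
  A\to[1,\omega^\alpha]$ and $\sigma\colon[1,\omega^\alpha]\to
  B_{Y^*}$ such that
  \begin{equation}\label{fibres}
    T^*\sigma(t)\in W\quad\text{and}\quad
    |T^*\sigma(t)|\bigl(\phi^{-1}\{t\}\bigr)>c
    \qquad\text{for each isolated point }t.
  \end{equation}
\end{lemma}

\begin{proof}
  We use induction on~$\alpha$. For $\alpha=0$ the interval is a
  single point, and any $\beta$ with $m_\beta>c$ will do.

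  Let $\alpha\ge1$. Choose $\alpha_1\le\alpha_2\le\cdots<\alpha$ with
  $\sup_n(\alpha_n+1)=\alpha$, let $\beta_n$ correspond to~$\alpha_n$,
  and put $\beta=(\sup_n\beta_n)+2$. If $(W,A)$ is admissible and
  $\beta$-large, then Lemma~\ref{large}(ii) and the induction
  hypothesis give pairwise disjoint compact open sets $A_n\subseteq A$
  and continuous maps $\phi_n\colon A_n\to[1,\omega^{\alpha_n}]$ and
  $\sigma_n\colon[1,\omega^{\alpha_n}]\to B_{Y^*}$
  satisfying~\eqref{fibres}.

  The maps $\sigma_n$ take only countably many values, so for some
  $\zeta<\omega_1$ all these values lie in the unit ball of
  $\ell_1[0,\zeta]=C[0,\zeta]^*$. This is a compact metrizable subset
  of~$B_{Y^*}$; fix a metric on it. Each segment
  $(\theta,\omega^{\alpha_n}]$ with $\theta<\omega^{\alpha_n}$ is
  clopen and order isomorphic to $[1,\omega^{\alpha_n}]$. By
  restricting~$\sigma_n$ to such a segment, and replacing $A_n$ with
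  the preimage of the segment under~$\phi_n$, we may suppose that the
  range of~$\sigma_n$ has diameter less than~$1/n$; this
  preserves~\eqref{fibres}. After passing to a subsequence, we may
  also suppose that these ranges converge to a point $y^*\in B_{Y^*}$.

  We still have
  $\omega^{\alpha_1}+\omega^{\alpha_2}+\cdots=\omega^\alpha$, so
  $[1,\omega^\alpha)$ is the union of consecutive clopen intervals
  $M_1,M_2,\ldots$, where $M_n$ may be identified with
  $[1,\omega^{\alpha_n}]$. Let $\sigma=\sigma_n$ on~$M_n$ and
  $\sigma(\omega^\alpha)=y^*$; this map is continuous by the previous
  paragraph. Let $\phi=\phi_n\colon A_n\to M_n$ on~$A_n$, and let
  $\phi=\omega^\alpha$ on the rest of~$A$. The open subsets of the
  intervals~$M_n$ and the complements of the sets $M_1\cup\dots\cup
  M_n$ form a base for $[1,\omega^\alpha]$ and have open preimages, so
  $\phi$ is continuous. Finally, \eqref{fibres} holds because each
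  isolated point lies in some~$M_n$.
\end{proof}

\begin{lemma}\label{local}
  For all $\alpha,\xi<\omega_1$, there are a compact open set
  $A\subseteq K\setminus[0,\xi]$ and operators $R\colon C[0,\alpha]\to
  C(A)$ and $S\colon Y\to C[0,\alpha]$ such that $\|R\|\le1$,
  $\|S\|\le2/\epsilon$ and $STR=I_{C[0,\alpha]}$.
\end{lemma}

\begin{proof}
  Since $[0,\alpha]$ is homeomorphic to a clopen subset of
  $M=[1,\omega^\alpha]$, it suffices to prove this with $C(M)$ in
  place of $C[0,\alpha]$. Let $\beta$ be given by Lemma~\ref{tree} for
  $c=m-\epsilon/8$. As $m_{\beta+1}\le m$, there is an admissible
  $(\beta+1)$-large pair $(W_0,A)$ with $\|W_0\|_A<m+\epsilon/8$.

  For some $\delta>\epsilon$, the set
  $d_{A,\delta}^{\,\omega^\beta}W_0$ is not emptied by a further
  application of~$d_{A,\delta}$, so it contains a measure~$\mu$ with
  $|\mu|(A)>\epsilon$. Choose $f\in C(A)$ with $\|f\|=1$ and
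  $|\mu(f)|>\epsilon$, and put $W=\{\nu\in W_0 : |\nu(f)|>\epsilon\}$.
  By Lemma~\ref{basic}(i), the pair $(W,A)$ is $\beta$-large. Take
  $\phi$ and~$\sigma$ as in Lemma~\ref{tree}, and write
  $\mu_t=T^*\sigma(t)$. For each isolated $t\in M$,
  \[ |\mu_t(f)|>\epsilon\qquad\text{and}\qquad
     |\mu_t|\bigl(A\setminus\phi^{-1}\{t\}\bigr)<\epsilon/4. \]
  The isolated points are dense, so $|\mu_t(f)|\ge\epsilon$ for all
  $t\in M$. Hence the formulas
  \[ Rg=f\cdot(g\circ\phi),\qquad
     (S_0y)(t)=\frac{\langle y,\sigma(t)\rangle}{\mu_t(f)} \]
  define operators $R\colon C(M)\to C(A)$ and $S_0\colon Y\to C(M)$
  with $\|R\|\le1$ and $\|S_0\|\le1/\epsilon$. For $g\in C(M)$ and
  isolated~$t$, the function $g\circ\phi-g(t)$ vanishes on
  $\phi^{-1}\{t\}$, and so
  \[ |(S_0TRg)(t)-g(t)|
     =\frac{\bigl|\mu_t\bigl(f\cdot(g\circ\phi-g(t))\bigr)\bigr|}{|\mu_t(f)|}
     \le\frac{2\|g\|\cdot\epsilon/4}{\epsilon}=\frac{\|g\|}{2}. \]
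  By density, $\|S_0TR-I_{C(M)}\|\le1/2$. Thus $S_0TR$ has an inverse
  of norm at most~$2$, and we take $S=(S_0TR)^{-1}S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  (c)$\Rightarrow$(b). We have $X=C_0(K)$ with $K$ open in
  $[0,\omega_1)$, and $Y$ is a closed subspace of $C_0[0,\omega_1)$.
  By the Hahn--Banach theorem, composing $T$ with this inclusion does
  not change~$W_T$, and a factorization through the composite is one
  through~$T$. We may therefore suppose that $Y=C_0[0,\omega_1)$.

  By recursion on $\alpha<\omega_1$, we choose $A_\alpha$, $R_\alpha$
  and $S_\alpha$ as in Lemma~\ref{local}, together with countable
  ordinals $p_\alpha<q_\alpha$. At stage~$\alpha$, first take
  $p_\alpha$ greater than $q_\beta$ for all $\beta<\alpha$. Next,
  apply Lemma~\ref{local} with $\xi$ so large that $[0,\xi]$ contains
  the sets $A_\beta$ for $\beta<\alpha$ and the supports of the
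  measures $T^*e_t$ for $t\le p_\alpha$. The functions in the range
  of~$TR_\alpha$ then vanish on $[0,p_\alpha]$. This range is
  separable and each element of~$Y$ is eventually zero, so we can
  choose $q_\alpha>p_\alpha$ such that they all vanish on
  $[q_\alpha,\omega_1)$ too.

  Define operators $Q_\alpha$ on~$Y$, of norm at most~$2$, by
  \[ Q_\alpha y=\bigl(y-y(q_\alpha)\bigr)\mathbf{1}_{(p_\alpha,q_\alpha]}. \]
  By construction,
  \begin{equation}\label{diagonal}
    Q_\alpha TR_\alpha=TR_\alpha\qquad\text{and}\qquad
    Q_\alpha TR_\beta=0\quad(\beta\ne\alpha).
  \end{equation}
  For $y\in Y$ and $\eta>0$, only finitely many $\alpha$ satisfy
  $\|Q_\alpha y\|>\eta$. Otherwise there would be
  $\alpha_1<\alpha_2<\cdots$ and $t_n\in(p_{\alpha_n},q_{\alpha_n}]$
  with $|y(t_n)-y(q_{\alpha_n})|>\eta$, although $(t_n)$ and
  $(q_{\alpha_n})$ converge to the same countable ordinal. In view of
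  this, \eqref{c0sum} and the disjointness of the sets~$A_\alpha$, the
  formulas
  \[ R(g_\alpha)_{\alpha<\omega_1}=\sum_{\alpha<\omega_1}R_\alpha g_\alpha,
     \qquad Sy=(S_\alpha Q_\alpha y)_{\alpha<\omega_1} \]
  define operators $R\colon C_0(L_0)\to X$ and $S\colon Y\to C_0(L_0)$
  with $\|R\|\le1$ and $\|S\|\le4/\epsilon$. By~\eqref{diagonal},
  $STR=I_{C_0(L_0)}$.

  (b)$\Rightarrow$(a). If $STR=I_{C_0(L_0)}$, then $TR$ is bounded
  below.

  (a)$\Rightarrow$(c). This is standard; we include the argument for
  completeness. Take $J\colon C_0(L_0)\to X$ and $\delta>0$ with
  $\|J\|\le1$ and $\|TJg\|\ge\delta\|g\|$ for all~$g$. By the
  Hahn--Banach theorem, the compact set $H_t=\{\mu\in W_T :
  J^*\mu=\delta e_t\}$ is non-empty for each $t\in L_0$. We claim that
  $H_t$ meets $s_\delta^\beta W_T$ whenever $t$ belongs to the
  Cantor--Bendixson derivative~$L_0^{(\beta)}$. In the induction
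  on~$\beta$, limit steps follow from compactness. If $t\in
  L_0^{(\beta+1)}$, take $t_n\in L_0^{(\beta)}\setminus\{t\}$ with
  $t_n\to t$, and $\mu_n\in H_{t_n}\cap s_\delta^\beta W_T$. A cluster
  point~$\mu$ of $(\mu_n)$ lies in $H_t\cap s_\delta^\beta W_T$, and
  $\|\mu_n-\mu\|\ge\delta\|e_{t_n}-e_t\|=2\delta$ for all~$n$, so that
  $\mu\in s_\delta^{\beta+1}W_T$. This proves the claim. Since
  $L_0^{(\beta)}\ne\emptyset$ for each $\beta<\omega_1$, we
  obtain~\eqref{uncountable}.
\end{proof}

\section{Closing remarks}
\noindent
The proof applies unchanged when $X=C_0(K)$ for an arbitrary open
subset~$K$ of $[0,\omega_1)$ and $Y$ is an arbitrary closed subspace
of $C_0[0,\omega_1)$. It is also quantitative: if~\eqref{uncountable}
holds, then $I_{C_0(L_0)}=STR$ with $\|R\|\,\|S\|\le24/\delta$,
whatever the norm of~$T$.

We have not reproved Bourgain's theorem, which concerns arbitrary
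compact spaces and relates the size of the Szlenk index explicitly to
the size of the space that is fixed. Theorem~\ref{main} requires
neither feature, and this is why Lemma~\ref{local} can be reached so
quickly. All our measures are atomic, which gives the finite set in
Lemma~\ref{large}(i). Moreover, pairs of every countable degree of
largeness are available, so the size of the ordinal~$\beta$ in
Lemma~\ref{tree} is irrelevant.

\end{document}
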